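\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Hyperspherical potentials of dipolar Bose gases beyond the K-harmonic approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the exact lowest adiabatic hyperspherical potential of $N$ bosons from above and below by ground state energies of the same atoms held between hard walls in the hyperradii. The bounds hold at finite $N$, for any interaction that is bounded below. They differ by a dilation of relative size $5N^{-2/3}$, and this exponent is optimal. They replace the known correspondence between the K-harmonic approximation and the Gaussian {\it ansatz} by a correspondence between exact quantities. For repulsive atoms they limit the relative error of the single-channel ground state energy to $10N^{-2/3}$. They also yield the Lee-Huang-Yang term of the hyperspherical potential, with a coefficient $0.658$ times the Gaussian one. This last result is rigorous for nondipolar atoms, including hard spheres. For dipolar atoms it takes the equation of state of the uniform gas as its only input.
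\end{abstract}
\maketitle

\section{Introduction}

Strongly dipolar Bose-Einstein condensates can form droplets, in which quantum fluctuations halt a collapse driven by the mean field~\cite{droplets}. The usual theory adds the Lee-Huang-Yang (LHY) energy of a uniform gas~\cite{LHY,LP} to the Gross-Pitaevskii (GP) functional, which is then minimized numerically or within a Gaussian {\it ansatz}~\cite{egpe}.

Hyperspherical methods keep the Schr\"odinger equation linear. The size of the cloud becomes a slow coordinate, moving in a potential obtained from all the other coordinates. The simplest version, the K-harmonic approximation, takes the wave function to be independent of those other coordinates~\cite{BEG,Kushibe}. Later work has included pair correlations~\cite{correlated}. Lee and Greene built variational channel functions from GP orbitals, and noted that the convergence of the resulting potentials is not understood~\cite{LG}.

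Halperin and Bohn extended the method to dipolar gases~\cite{HB}. They showed that, for any pair potential, the K-harmonic potential tends at large $N$ to the energy surface of the Gaussian {\it ansatz}. On this basis they inserted the Gaussian LHY energy into the hyperradial equation, leaving its derivation as an open question. Both sides of their correspondence are approximations, and both are infinite for atoms with a hard core.

Here we find the correspondence obeyed by the exact adiabatic potential, with all hyperspherical harmonics retained. It is a pair of inequalities valid at finite $N$. Through it, results on the ground state energy of a Bose gas become results on its hyperspherical potential. In particular, the LHY term no longer has to be inserted by hand.

Section~\ref{sec:setup} defines the potential. Section~\ref{sec:general} proves the inequalities and applies them to trapped gases and to the GP limit. Section~\ref{sec:dipolar} gives the potential of a large dipolar gas at any density, and Sec.~\ref{sec:lhy} extracts the LHY term.

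\section{The adiabatic hyperspherical potential}
\label{sec:setup}

We take $N\ge25$ identical bosons and set $\hbar=m=1$. As in Ref.~\cite{HB}, the hyperradii are
\begin{equation}
P^2=\frac1N\sum_i(x_i^2+y_i^2),\qquad Z^2=\frac1N\sum_i z_i^2 .
\end{equation}
The Hamiltonian is $H=T+W+V_{\rm ext}$, with $T=-\frac12\sum_i\nabla_i^2$ and $V_{\rm ext}=\frac N2(\omega_\rho^2P^2+\omega_z^2Z^2)$. The interaction $W$ is any measurable function of the positions that is symmetric, translation invariant and bounded below. It may equal $+\infty$, and it need not be a sum over pairs.

All lowest energies are defined by the variational principle. Mixed and unsymmetrized trial states are allowed, because replacing $\Psi$ by the root mean square of its permutations does not raise the energy.

Removing a factor $P^{(2N-1)/2}Z^{(N-1)/2}$ from the wave function gives
\begin{align}
H&=-\frac1{2N}\left(\partial_P^2+\partial_Z^2\right)+h(P,Z)+V_{\rm ext},\\
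h(P,Z)&=\frac{\Lambda_P^2+c_{2N}}{2NP^2}+\frac{\Lambda_Z^2+c_N}{2NZ^2}+W,\qquad c_D=\frac{(D-1)(D-3)}4 .
\end{align}
Here $-\Lambda_P^2$ and $-\Lambda_Z^2$ are the Laplacians on the unit spheres of $\mathbb R^{2N}$ and $\mathbb R^N$. The exact adiabatic potential $U(P,Z)$ is the bottom of the spectrum of $h(P,Z)$. The K-harmonic potential is the expectation of $h$ in the constant function.

Our model of dipolar atoms is $W=\sum_{i<j}v({\bf r}_{ij})$, with
\begin{equation}
v=v_s+V_{dd},\qquad V_{dd}=3a_{dd}\,\frac{1-3\cos^2\theta}{r^3},\qquad a_{dd}\ge0 .
\label{eq:model}
\end{equation}
The short-range part $v_s$ is even and is infinite for $r<b$. For $r\ge b$ it obeys $|v_s|\le Cr^{-4}$, and it is either radial and nonincreasing or obeys $|\nabla v_s|\le Cr^{-4}$. Throughout, $C$ denotes constants that depend only on the pair potential.

\section{General relationship to the confined many-body problem}
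\label{sec:general}

Let $P_r$ and $Z_r$ be the hyperradii measured from the center of mass. Let $E_{\rm w}(P,Z;W)$ be the lowest energy of the relative motion, with no trap, among wave functions that vanish unless $P_r<P$ and $Z_r<Z$. Put
\begin{equation}
\delta=5N^{-2/3},
\end{equation}
and let $\widetilde W$ be any interaction such that
\begin{equation}
\widetilde W(S{\bf r}_1,\dots,S{\bf r}_N)\le W({\bf r}_1,\dots,{\bf r}_N)
\label{eq:tilde}
\end{equation}
for all dilations $S={\rm diag}(s,s,s')$ with $1\le s,s'\le1+\delta$. Our main result is that, for all $P,Z>0$,
\begin{equation}
E_{\rm w}\big((1+\delta)P,(1+\delta)Z;\widetilde W\big)\;\le\;U(P,Z)\;\le\;E_{\rm w}(P,Z;W).
\label{eq:main}
\end{equation}

In the applications below $\widetilde W=W-\Delta$, with $\Delta$ a constant. For a radial nonincreasing pair potential, such as hard spheres, $\Delta=0$. For the model~\eqref{eq:model}, a dilation respects the hard cores and raises $v$ by at most $C\delta r^{-3}$. The $j$th nearest neighbor of an atom is at a distance of at least a constant times $bj^{1/3}$, so $\sum_{j\ne i}r_{ij}^{-3}\le C\ln N$. Hence
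\begin{equation}
\Delta=CN^{1/3}\ln N .
\label{eq:Delta}
\end{equation}

\subsection{Upper bound}

The idea is to let the center of mass take up whatever part of the hyperradius the relative motion does not use.

Consider one of the two spheres. It lies in $\mathbb R^D$ and involves $d$ center-of-mass coordinates, with $(D,d)=(2N,2)$ or $(N,1)$. After an orthogonal change of variables, a point of the unit sphere is $(\xi,\eta)$. Here $\eta\in\mathbb R^d$ is proportional to the center of mass, and $\xi\in\mathbb R^{D-d}$ contains the relative coordinates. Thus $|\xi|$ equals $P_r/P$ or $Z_r/Z$.

For a function $\phi$ of $\xi$ alone, the surface element is proportional to $(1-\xi^2)^{(d-2)/2}d\xi$. The squared gradient on the sphere is $|\nabla\phi|^2-|\xi\cdot\nabla\phi|^2$. Choose
\begin{equation}
\phi=(1-\xi^2)^{-(d-2)/4}f(\xi),
\end{equation}
with $f$ vanishing near $|\xi|=1$. The norm becomes $\int|f|^2d\xi$, and one integration by parts gives
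\begin{equation}
\langle\Lambda^2\rangle=\int\left[|\nabla f|^2-|\xi\cdot\nabla f|^2-\frac{(d-2)(D-d)}2|f|^2+\frac{(d-2)^2\xi^2}{4(1-\xi^2)}|f|^2\right]d\xi .
\end{equation}
Introduce $\mathcal G=\xi\cdot\nabla+(D-d)/2$, which is antisymmetric. Then $\|\xi\cdot\nabla f\|^2=\|\mathcal Gf\|^2+\frac14(D-d)^2\|f\|^2$. Since $4c_D=(D-2)^2-1$, the terms that grow with $D$ cancel:
\begin{equation}
\langle\Lambda^2+c_D\rangle=\|\nabla f\|^2-\|\mathcal Gf\|^2+\frac14\int\left[\frac{(d-2)^2}{1-\xi^2}-1\right]|f|^2d\xi .
\label{eq:identity}
\end{equation}

For $d=2$ the last term is negative. For $d=1$, set $t=-\ln|\xi|$. The bracket is then $(e^{2t}-1)^{-1}$, which is at most $t^{-2}$. The function $g=|\xi|^{(D-d)/2}f$ vanishes at $t=0$, so Hardy's inequality on the half line gives
\begin{equation}
\|\mathcal Gf\|^2=\int|\partial_tg|^2\,dt\,d\hat\xi\;\ge\;\int\frac{|g|^2}{4t^2}\,dt\,d\hat\xi=\int\frac{|f|^2}{4t^2}\,d\xi .
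\end{equation}
In both cases, therefore, $\langle\Lambda^2+c_D\rangle\le\|\nabla f\|^2$.

Apply this to both spheres at once, with $f$ a function of all the relative coordinates. After division by $2NP^2$ and $2NZ^2$, the two terms $\|\nabla f\|^2$ add up to the relative kinetic energy. The interaction depends only on the relative coordinates, so its expectation is the same in $\phi$ as in $f$. Minimizing over $f$ proves the upper bound in Eq.~\eqref{eq:main}.

\subsection{Lower bound}

Let $\Phi$ be any normalized function of the hyperangles. Form the $N$-body state $\Psi_\Phi$ whose reduced wave function is $F_P(P')F_Z(Z')\Phi$. Here $F_P$ is the normalized half period of a sine on $[P,(1+\delta)P]$, and likewise for $F_Z$. The transverse kinetic energy of this state is
\begin{equation}
\frac1{2NP^2}\left[\frac{\pi^2}{\delta^2}+\langle\Lambda_P^2+c_{2N}\rangle\left\langle\frac{P^2}{P'^2}\right\rangle\right],
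\end{equation}
and the axial one has the same form with $c_N$.

The first term is the cost of localizing the hyperradius. We show that the fall of the centrifugal barrier pays for it. The weight $F_P^2$ is symmetric about its midpoint, $1/P'^2$ is convex, and $\delta\le1$. Therefore
\begin{equation}
\left\langle\frac{P^2}{P'^2}\right\rangle\le\frac12\left[1+\frac1{(1+\delta)^2}\right]\le1-\frac{3\delta}8 .
\end{equation}
It is thus enough that $\delta^3c_D\ge8\pi^2/3=26.31\ldots$. This holds for $N\ge25$, because
\begin{equation}
\delta^3c_{2N}\ge\delta^3c_N=\frac{125}4\left(1-\frac1N\right)\left(1-\frac3N\right)\ge26.4 .
\end{equation}

Every configuration in the support of $\Psi_\Phi$ is a dilation $S$ of a configuration with hyperradii $(P,Z)$. Equation~\eqref{eq:tilde} then gives
\begin{equation}
\langle\Psi_\Phi|T+\widetilde W|\Psi_\Phi\rangle\le\langle\Phi|h(P,Z)|\Phi\rangle .
\label{eq:trial}
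\end{equation}
Now drop the kinetic energy of the center of mass. At each value of the center of mass, $\Psi_\Phi$ vanishes unless $P_r<(1+\delta)P$ and $Z_r<(1+\delta)Z$. Minimizing over $\Phi$ completes the proof of Eq.~\eqref{eq:main}.

The exponent $2/3$ cannot be improved. For $W=0$,
\begin{equation}
U=\frac{c_{2N}}{2NP^2}+\frac{c_N}{2NZ^2},\qquad
E_{\rm w}=\frac{j_{N-2}^2}{2NP^2}+\frac{j_{(N-3)/2}^2}{2NZ^2},
\end{equation}
where $j_\ell=\ell+1.856\,\ell^{1/3}+\cdots$ is the first zero of the Bessel function $J_\ell$. The two agree only after a dilation of order $N^{-2/3}$.

\subsection{Droplets and trapped gases}

The wall energy cannot increase when the walls move outward. If $\widetilde W=W-\Delta$, Eq.~\eqref{eq:main} therefore implies
\begin{equation}
U(P',Z')\le U(P,Z)+\Delta\qquad\text{for }P'\ge(1+\delta)P,\quad Z'\ge(1+\delta)Z .
\label{eq:monotone}
\end{equation}
For a self-bound droplet, the surface of Ref.~\cite{HB} without the trap climbs out of its well by the full binding energy. The exact lowest surface climbs by at most the subextensive amount~\eqref{eq:Delta}. The reason is that the center of mass can increase $P$ and $Z$ while the droplet stays intact. A well of extensive depth is a feature of states of fixed shape, and does not survive in the lowest adiabatic channel.

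Next let $E_0(\omega;W)$ be the exact ground state energy in the trap $\omega=(\omega_\rho,\omega_z)$. Let $E_{\rm BO}$ be the ground state energy of the single-channel Born-Oppenheimer Hamiltonian $-(\partial_P^2+\partial_Z^2)/2N+U+V_{\rm ext}$. Then
\begin{equation}
E_0\!\left(\frac{\omega}{1+\delta};\widetilde W\right)\le\inf_{P,Z}\,(U+V_{\rm ext})\le E_{\rm BO}\le E_0(\omega;W).
\label{eq:trap}
\end{equation}
The last inequality is the known lower-bound property of the Born-Oppenheimer energy~\cite{BO}. The middle one holds because the hyperradial kinetic energy is positive. The first follows from Eq.~\eqref{eq:trial}, since on the support of $\Psi_\Phi$ the weakened trap is at most $V_{\rm ext}(P,Z)$.

Suppose the pair potential is nonnegative, radial and nonincreasing. Then $\widetilde W=W$ and $T+W\ge0$, so the left side of Eq.~\eqref{eq:trap} is at least $E_0/(1+\delta)^2$. It follows that
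\begin{equation}
0\le\frac{E_0-E_{\rm BO}}{E_0}\le10N^{-2/3}
\end{equation}
at any interaction strength and any trap anisotropy. For $N=2\times10^4$ this is $1.4\%$.

\subsection{Gross-Pitaevskii limit}

Equations~\eqref{eq:monotone} and~\eqref{eq:trap} determine $U$ from the trapped energy. Write $\alpha=(\omega_\rho^2,\omega_z^2)$ and $X=(P^2,Z^2)$, so that $V_{\rm ext}=N\alpha\cdot X/2$. Let $W$ depend on $N$, with $\Delta/N\to0$. Suppose that $E_0/N$ tends to a differentiable, strictly concave function $\mathcal E(\alpha)$ in all traps. Then
\begin{equation}
\lim_{N\to\infty}\frac{U}N=\mathcal E^*(X)\equiv\sup_{\alpha}\left[\mathcal E(\alpha)-\tfrac12\alpha\cdot X\right]
\label{eq:legendre}
\end{equation}
at every $X$ in the range of $2\nabla\mathcal E$.

To see this, note that Eq.~\eqref{eq:trap} gives $\inf(U+V_{\rm ext})/N\to\mathcal E(\alpha)$. Hence $\liminf U/N\ge\mathcal E^*$ everywhere. For the converse, let $X_N$ minimize $(U+V_{\rm ext})/N$ to within $o(1)$ in the trap $\alpha$. Comparison with any other trap $\alpha'$ gives
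\begin{equation}
\tfrac12(\alpha'-\alpha)\cdot X_N\ge\mathcal E(\alpha')-\mathcal E(\alpha)-o(1).
\end{equation}
Thus $X_N\to X_*=2\nabla\mathcal E(\alpha)$ and $U(X_N)/N\to\mathcal E^*(X_*)$. By Eq.~\eqref{eq:monotone}, $\limsup U(X)/N\le\mathcal E^*(X_*)$ whenever both components of $X$ exceed those of $X_*$. The map $\nabla\mathcal E$ is continuous and one-to-one, so its range is open, and the convex function $\mathcal E^*$ is continuous there. Letting $X_*$ increase to $X$ proves Eq.~\eqref{eq:legendre}.

The limit $\mathcal E$ is known to be the GP energy in two settings.
\begin{enumerate}
\item The pair potential is $N^2v(N{\bf r})$, with $v\ge0$ radial and of finite range, hard spheres included~\cite{LSY}. If $v$ is nonincreasing, then $\Delta=0$.
\item The pair potential is $N^{3\beta}v(N^\beta{\bf r})/(N-1)$ with $0<\beta<1/3$. Here $v$ is classically stable and differs from a dipolar tail by a function in $L^1\cap L^2$~\cite{Triay}. If $r|\nabla v|$ is bounded, we may take $\Delta=C\delta N^{1+3\beta}$, which is $o(N)$ for $\beta<2/9$.
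\end{enumerate}
In both settings the GP density is unique, so $\mathcal E$ is differentiable and $2\nabla\mathcal E$ gives the mean square radii. One orbital cannot solve the GP equation in two different traps, so $\mathcal E$ is strictly concave.

Equation~\eqref{eq:legendre} then says that $U/N$ tends to the minimum of the trap-free GP functional over \emph{all} orbitals with root-mean-square radii $P$ and $Z$. This holds at the radii of every trapped GP ground state. The Gaussian surface of Ref.~\cite{HB} is the value of that functional on one trial orbital.

\section{Dipolar gas at fixed density}
\label{sec:dipolar}

The LHY energy per particle vanishes in the GP limit. To retain it, we fix the potential~\eqref{eq:model} and let $N\to\infty$ at fixed density, with
\begin{equation}
P=N^{1/3}p,\qquad Z=N^{1/3}\zeta .
\end{equation}

The bulk energy of aligned dipoles depends on the shape of the sample, and we define it in a needle along $z$. Let $E_Q(k)$ be the ground state energy of $k$ atoms in a hard-walled box $Q$ of size $w\times w\times l$ and volume $|Q|$. The pressure $\Pi$ and the energy density $e$ are
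\begin{equation}
\Pi_Q(\mu)=\max_{k\ge0}\frac{\mu k-E_Q(k)}{|Q|},\qquad
\Pi=\lim_{w,\,l/w\to\infty}\Pi_Q,\qquad
e(n)=\sup_\mu\,[\mu n-\Pi(\mu)] .
\label{eq:eos}
\end{equation}
For a density profile $n\ge0$, with Fourier transform $\hat n$, define
\begin{equation}
\mathcal F[n]=\int e(n)\,d^3r+6\pi a_{dd}\,\mathcal D[n],\qquad
\mathcal D[n]=\int\cos^2\theta_k\,|\hat n({\bf k})|^2\frac{d^3k}{(2\pi)^3}.
\end{equation}
Appendix~\ref{app} shows that the limit in Eq.~\eqref{eq:eos} exists, and that
\begin{equation}
\lim_{N\to\infty}\frac UN=u(p,\zeta)\equiv\inf\left\{\mathcal F[n]:\ \int n=1,\ \int\rho^2n\le p^2,\ \int z^2n\le\zeta^2\right\}.
\label{eq:u}
\end{equation}
This holds at every $(p,\zeta)$ near which $u$ is finite, and so whenever $p^2\zeta$ exceeds a constant set by the core. The gas need not be dilute or condensed. Since $\mathcal F$ is convex, $u$ is a convex, nonincreasing function of $(p^2,\zeta^2)$.

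The form of $\mathcal F$, a bulk term plus a demagnetizing energy, is familiar from magnetism. It was conjectured for dipolar media in a field by Banerjee, Griffiths and Widom~\cite{BGW}, and has been proved for classical lattice spins in ellipsoids~\cite{Jiang}. We use it only as a tool for evaluating the two sides of Eq.~\eqref{eq:main}.

\section{The Lee-Huang-Yang term}
\label{sec:lhy}

Suppose that the uniform gas has the low-density expansion
\begin{equation}
e(n)=\frac G2n^2+\gamma n^{5/2}+o(n^{5/2}),\qquad G=4\pi(a-a_{dd})>0,\qquad\gamma=\frac{256\sqrt\pi}{15}a^{5/2}Q_5 .
\label{eq:lhy}
\end{equation}
Here $a$ is the scattering length and $Q_5=\int_0^1[1+(3t^2-1)a_{dd}/a]^{5/2}dt$.

For $a_{dd}=0$ and a nonnegative, radial $v_s$ of finite range, $e$ is the ordinary thermodynamic limit, which does not depend on shape or boundary conditions~\cite{Ruelle}. Equation~\eqref{eq:lhy} is then a theorem, with the lower bound due to Fournais and Solovej~\cite{FS} and the upper bound to Basti {\it et al.}~\cite{BBCOS}. For $a_{dd}>0$ it is the result of Bogoliubov theory~\cite{LP}, which we take as an input and do not prove.

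\subsection{Mean-field surface}

We first minimize $\mathcal F_G[n]=\frac G2\int n^2+6\pi a_{dd}\mathcal D[n]$ under the constraints of Eq.~\eqref{eq:u}. The minimizer is the dipolar Thomas-Fermi profile~\cite{ODell},
\begin{equation}
n_*=n_c\left(1-\frac{2\rho^2}{7p^2}-\frac{z^2}{7\zeta^2}\right)_+,\qquad n_c=\frac{15}{4\pi\,7^{3/2}p^2\zeta}.
\end{equation}
We need global minimality, which follows from the projection method of Carrillo and Shu~\cite{CS}. Let $n_{\bf e}(s)$ be the marginal of $n$ along the unit vector ${\bf e}$. Its Fourier transform is $\hat n(k{\bf e})$, so
\begin{equation}
\mathcal F_G[n]=\frac1{16\pi^2}\int d{\bf e}\,\left(G+12\pi a_{dd}\cos^2\theta_{\bf e}\right)\int|n_{\bf e}'|^2ds .
\label{eq:radon}
\end{equation}
By convexity we may take $n$ axially symmetric and even in $z$. The second moment of $n_{\bf e}$ is then at most $\sigma_{\bf e}^2=\frac12p^2\sin^2\theta_{\bf e}+\zeta^2\cos^2\theta_{\bf e}$.

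The marginal of $n_*$ is $\varphi=\frac{15}{16c}(1-s^2/c^2)_+^2$, with $c=\sqrt7\sigma_{\bf e}$. It minimizes the inner integral in Eq.~\eqref{eq:radon}~\cite{Terrell}. Indeed, $-\varphi''\ge\frac{15}{4c^3}(1-3s^2/c^2)$ on the whole line, with equality for $|s|<c$. Hence
\begin{equation}
\int n_{\bf e}'\varphi'=-\int n_{\bf e}\varphi''\ge\frac{15}{7c^3}=\int\varphi'^2 .
\end{equation}
The Cauchy-Schwarz inequality gives $\int|n_{\bf e}'|^2\ge\int\varphi'^2=15/(7^{5/2}\sigma_{\bf e}^3)$, for every direction at once. Thus $n_*$ is the minimizer, and
\begin{equation}
\mathcal F_G[n_*]=\frac{30}{7^{5/2}}\,\frac{a-a_{dd}f(\kappa)}{p^2\zeta},\qquad
f(\kappa)=1-\int_0^1\frac{3\kappa^2t^2\,dt}{[\kappa^2+(1-\kappa^2)t^2]^{3/2}},
\end{equation}
where $\kappa=P/(\sqrt2Z)$. A Gaussian of the same radii gives Eq.~\eqref{eq:radon} with $1/(4\sqrt\pi)$ in place of $15/7^{5/2}$.

\subsection{Fluctuation term}

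Since $n_*$ minimizes a quadratic form on a convex set, every admissible $n$ obeys
\begin{equation}
\mathcal F_G[n]\ge\mathcal F_G[n_*]+\mathcal F_G[n-n_*]\ge\mathcal F_G[n_*]+\frac G2\int(n-n_*)^2 .
\end{equation}
Add $\int[e(n)-Gn^2/2]$ to both sides, and use $e(n)-Gn_*n\ge-\Pi(Gn_*)$. Together with the trial profile $n_*$, this gives
\begin{equation}
\int\left[\frac G2n_*^2-\Pi(Gn_*)\right]\le u-\mathcal F_G[n_*]\le\int\left[e(n_*)-\frac G2n_*^2\right].
\label{eq:squeeze}
\end{equation}

Now $\Pi(\mu)=\max_n[\mu n-e(n)]$. The maximizer has $e(n)\le\mu n$, so by convexity it is $O(\mu)$ as $\mu\to0^+$. Completing the square in Eq.~\eqref{eq:lhy} then gives
\begin{equation}
\Pi(\mu)=\frac{\mu^2}{2G}-\gamma\left(\frac\mu G\right)^{5/2}+o(\mu^{5/2}).
\end{equation}
Both ends of Eq.~\eqref{eq:squeeze} therefore equal $\gamma\int n_*^{5/2}+o(n_c^{3/2})$, and $\int n_*^{5/2}=\frac{75\pi}{512}n_c^{3/2}$. In the original variables,
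\begin{equation}
U(P,Z)\simeq\frac{30}{7^{5/2}}\,\frac{N^2[a-a_{dd}f(\kappa)]}{P^2Z}
+\frac{5\cdot15^{3/2}}{16\cdot7^{9/4}}\,\frac{(Na)^{5/2}Q_5}{P^3Z^{3/2}} .
\label{eq:final}
\end{equation}
The limit $N\to\infty$ is taken first. The remainder per particle is then $o(n_c^{3/2})$ as $n_c\to0$, uniformly in the aspect ratio.

\subsection{Comparison with the Gaussian surface}

The powers of $N$, $P$ and $Z$ in Eq.~\eqref{eq:final} are those proposed in Ref.~\cite{HB}, but the coefficients differ. The contact and dipolar terms are both multiplied by $60\sqrt\pi/7^{5/2}=0.820$. The LHY coefficient is $0.228$, against the Gaussian value $2^{35/4}/(75\sqrt5\,\pi^{7/4})=0.346$. Their ratio is $0.658$. Reference~\cite{HB} also approximates $Q_5$ by $1+\frac32a_{dd}^2/a^2$.

As a check, take $a_{dd}=0$ and a spherical trap, and expand the two-term surface harmonically about its minimum. Under a uniform dilation by $R$, the terms scale as $R^{-3}$ and $R^{-9/2}$. Their ratio is $x=\frac{35}{16}(\pi n_ca^3)^{1/2}$. To first order in $x$ the breathing frequency is
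\begin{equation}
\sqrt5\,\omega\left(1+\frac{9x}{40}\right)=\sqrt5\,\omega\left[1+\frac{63}{128}(\pi n_ca^3)^{1/2}\right].
\end{equation}
This is the shift found from hydrodynamics by Pitaevskii and Stringari~\cite{PS}. At the same $N$, $a$ and $\omega$, the Gaussian coefficients give a shift about $18\%$ larger.

\section{Conclusion}

The exact lowest hyperspherical potential is bracketed by hard-wall ground state energies whose radii differ by a fraction $5N^{-2/3}$. This controls the single-channel approximation at finite $N$. It identifies the large-$N$ potential with the full GP energy at fixed radii, and at fixed density it produces the LHY term from the many-body Hamiltonian.

Some questions remain. The dipolar form of Eq.~\eqref{eq:final} rests on Eq.~\eqref{eq:lhy} and requires $a>a_{dd}$. In the droplet regime Eqs.~\eqref{eq:main}, \eqref{eq:monotone} and~\eqref{eq:u} still hold, but we have no closed form for $e(n)$. The fixed-density limit also drops surface energies, which matter for droplets of present experimental size. Finally, we have proved nothing about the excited states of the single-channel equation.

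\appendix
\section{Derivation of the fixed-density limit}
\label{app}

We set $b=1$ and prove Eq.~\eqref{eq:u}.

\subsection{Dipolar energy}

Following Griffiths~\cite{Griffiths}, we spread each dipole over its core. Let $\chi_i=\chi({\bf r}-{\bf r}_i)$, where $\chi$ is the uniform unit mass on a ball of diameter 1, and let $\nu=\sum_i\chi_i$. The balls are disjoint in any configuration of finite energy. Hence $0\le\nu\le6/\pi$ and $\int\nu^2=6N/\pi$.

The kernel of $\mathcal D$ is $-\partial_z^2(4\pi r)^{-1}$. Away from the origin it is harmonic and equals $V_{dd}/(12\pi a_{dd})$. Newton's theorem then gives, for any real weights $\lambda_i$,
\begin{equation}
\sum_{i<j}\lambda_i\lambda_jV_{dd}({\bf r}_{ij})=6\pi a_{dd}\Big(\mathcal D\Big[\sum_i\lambda_i\chi_i\Big]-\mathcal D[\chi]\sum_i\lambda_i^2\Big).
\label{eq:newton}
\end{equation}
Since $0\le\mathcal D[\nu]\le\int\nu^2$, we have $|W|\le CN$ on such configurations.

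It follows that the functions $\Pi_Q$ are convex, nonnegative and uniformly Lipschitz, and that they vanish for $\mu\le-\mu_*$, with $\mu_*$ a constant. One atom in each cell of a coarse lattice shows that $\Pi_Q(\mu)\ge\mu/C-C$ for $\mu\ge0$.

For a density $g(x,y)1_I(z)$ that is uniform over an interval $I$, the $k_z$ integral gives
\begin{equation}
\mathcal D[g\,1_I]=\int|\hat g({\bf q})|^2\,\frac{1-e^{-q|I|}}{q}\,\frac{d^2q}{(2\pi)^2}.
\label{eq:column}
\end{equation}
If $|g|\le C$ and $g$ is supported in a square of side $w'$, this is at most $Cw'^3$, as one sees by splitting the integral at $q=1/w'$.

\subsection{Stacking needles}

Fix a needle $Q$ with $2\le w\le l$, and put $\eta_Q=(\ln w)/w+w/l$. Center it in a cell $Q^+$ of size $(w+1)\times(w+1)\times(l+w)$. Fill a large upright square prism with columns of such cells, leaving room for one more cell at the top of each column.

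In every needle of column $c$, place the ground state of $k_c$ atoms. Then raise each column by an independent random amount, uniform in $[0,l+w]$. Several disjoint prisms may be filled in this way at once.

The result is a mixed state with a definite atom number. In a prism of vertical extent $I$, the mean $\bar\nu$ of $\nu$ equals $g(x,y)1_I(z)$, except within $3(l+w)$ of the ends. Here $g$ is bounded and has average $k_c/|Q^+|$ over column $c$.

Three kinds of interaction connect different needles.
\begin{enumerate}
\item An atom at depth $t$ in its needle has short-range energy at most $C/(1+t)$ with all outside atoms. This sums to $C|Q|(\ln w)/w$ per needle.
\item Needles in one column are separated by gaps of length $w$. Their dipolar energy per needle is at most $Cw^4\int_0^\infty\!\int_0^\infty(w+z+z')^{-3}dz\,dz'\le Cw^3$.
\item Different columns are independent. By Eq.~\eqref{eq:newton}, their total dipolar energy is $6\pi a_{dd}(\mathcal D[\bar\nu]-\sum_c\mathcal D[\bar\nu_c])$, where $\bar\nu_c$ is the mean density of column $c$.
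\end{enumerate}
Altogether,
\begin{equation}
\langle T+W\rangle\le\sum_{\rm needles}\big[E_Q(k_c)+C\eta_Q|Q|\big]+6\pi a_{dd}\mathcal D[\bar\nu].
\label{eq:stack}
\end{equation}

Take the prism to be a larger needle $Q'$, and let every $k_c$ attain the maximum in $\Pi_Q(\mu)$. By Eq.~\eqref{eq:column}, $\mathcal D[\bar\nu]\le Cw'^3+Cw'^2(l+w)=o(|Q'|)$. Hence
\begin{equation}
\liminf_{Q'}\Pi_{Q'}(\mu)\ge\frac{|Q|}{|Q^+|}\big[\Pi_Q(\mu)-C\eta_Q\big].
\end{equation}
Taking the upper limit over $Q$ shows that $\Pi$ exists. The function $e$ is convex, with $e(0)=0$ and $e(n)\ge-\mu_*n$. It is finite below some density $n_{\max}>0$ and infinite above it.

Let $e_Q$ be the Legendre transform of $\Pi_Q$. It is the lower convex hull of the points $(k,E_Q(k))/|Q|$. For $0<n<n_{\max}$, the concave functions $\mu n-\Pi_Q(\mu)$ converge to a function that tends to $-\infty$ as $\mu\to\pm\infty$. Their maxima therefore converge. Thus $e_Q\to e$ on $(0,n_{\max})$, locally uniformly by convexity.

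\subsection{Upper bound}

Take $n$ with $\mathcal F[n]<\infty$ that satisfies the moment constraints strictly. Restrict it to a large ball, multiply it by a factor slightly below 1, and dilate it to restore its mass. Then average it over small cubes. By convexity of $e$ and continuity of $\mathcal D$ in $L^2$, these steps raise $\mathcal F$ by arbitrarily little.

We may therefore assume that $n$ takes values $n_j\in(0,n_{\max})$ on finitely many cubes and vanishes elsewhere. We may also assume that the constraints stay strict when $\rho^2$ and $z^2$ are replaced by their maxima on each cube.

Enlarge the cubes by a factor $L$ and stack needles in them. In cube $j$, use the two atom numbers whose mixture attains $e_Q(n_j|Q^+|/|Q|)$. Distribute them evenly over the columns, in the required proportion.

As $L\to\infty$, the rescaled $g$ converges weakly to $n_j$ on the base of the cube. The Fourier transform of the difference then tends to zero pointwise and boundedly, and the weight in Eq.~\eqref{eq:column} is at most $\min(|I|,1/q)$. So $\mathcal D$ of the difference tends to zero, and $\mathcal D[\bar\nu]/L^3\to\mathcal D[n]$. By Eq.~\eqref{eq:stack}, $\limsup\langle T+W\rangle/L^3$ exceeds $\mathcal F[n]$ by arbitrarily little if $w$ and $l/w$ are large.

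The state contains $L^3[1+o(1)]$ atoms. Choose $L=N^{1/3}[1+o(1)]$ so that this number is $N'\ge N$, and trace out the surplus. This lowers the kinetic energy. By Eq.~\eqref{eq:newton} and the decay of $v_s$, it changes $W$ by at most $C[N'(N'-N)]^{1/2}=o(N)$.

For large $N$, every configuration of the resulting state has $P_r<N^{1/3}p$ and $Z_r<N^{1/3}\zeta$. The upper bound in Eq.~\eqref{eq:main} gives $\limsup U/N\le u(p',\zeta')$ for all $p'<p$ and $\zeta'<\zeta$. Convexity makes $u$ continuous at $(p,\zeta)$, so $\limsup U/N\le u(p,\zeta)$.

\subsection{Lower bound}

Put $L=N^{1/3}$ and pass to a subsequence on which $U/N$ tends to its lower limit. By Eqs.~\eqref{eq:Delta} and~\eqref{eq:trial}, there are states $\Psi$ with $\langle T+W\rangle\le U+o(N)$, whose hyperradii are at most $(1+\delta)P$ and $(1+\delta)Z$.

The rescaled mean densities $\bar\nu(L{\bf r})$ are bounded, have unit mass and have bounded second moments. A further subsequence converges weakly to a profile $n$ that obeys the constraints in Eq.~\eqref{eq:u}. We must show that $\liminf\langle T+W\rangle/N\ge\mathcal F[n]$.

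We use sliding localization~\cite{sliding}. Let $\tau$ be smooth and supported inside the unit cube, with $0\le\tau\le1$ and $\int\tau^4=1-\sigma$. Let $\tau_{\bf y}$ be $\tau$ stretched to the needle $Q$ and translated by ${\bf y}$, and write $\tau_i=\tau_{\bf y}({\bf r}_i)$. For each subset $\mathcal A$ of the atoms, the function
\begin{equation}
\prod_{i\in\mathcal A}\tau_i\prod_{i\notin\mathcal A}(1-\tau_i^2)^{1/2}\,\Psi
\end{equation}
is a hard-wall trial state for the atoms in $\mathcal A$. Use $E_Q(k)\ge\mu k-|Q|\Pi_Q(\mu)$ and sum over $\mathcal A$. This gives, for every $\mu$,
\begin{equation}
\frac12\sum_i\|\nabla_i(\tau_i\Psi)\|^2+\Big\langle\sum_{i<j}\tau_i^2\tau_j^2v({\bf r}_{ij})\Big\rangle\ge\mu\Big\langle\sum_i\tau_i^2\Big\rangle-|Q|\,\Pi_Q(\mu).
\label{eq:local}
\end{equation}

Now apply $|Q|^{-1}\int d^3y$ to the left side. Below, $C_\tau$ may also depend on $\tau$.
\begin{enumerate}
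\item The kinetic term becomes at most $\langle T\rangle+C_\tau N/w^2$, since the cross term integrates to zero.
\item Each $v_s({\bf r}_{ij})$ acquires a weight that differs from 1 by at most $\sigma+\min(1,C_\tau r_{ij}/w)$. The total error is at most $[C\sigma+C_\tau(\ln w)/w]N$.
\item For the dipolar term, use Eq.~\eqref{eq:newton} with $\lambda_i=\tau_i^2$. Replacing $\sum_i\tau_i^2\chi_i$ by $\tau_{\bf y}^2\nu$ costs at most $C_\tau N/w$. The self-energy term changes by at most $C\sigma N$.
\end{enumerate}
By Parseval's identity, the integral of $\mathcal D[\tau_{\bf y}^2\nu]$ is $\mathcal D[\nu]$ with $\cos^2\theta_k$ replaced by
\begin{equation}
K_Q({\bf k})=\int\cos^2\theta_{{\bf k}+{\bf q}}\,\big|\widehat{\tau^2}({\bf s})\big|^2\frac{d^3s}{(2\pi)^3},\qquad{\bf q}=\left(\frac{s_x}w,\frac{s_y}w,\frac{s_z}l\right).
\end{equation}
The weight in this integral has total mass $1-\sigma$, so $K_Q\le1$.

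Given $0<\epsilon<1/2$, choose $M\ge1$ so that all but $\epsilon$ of the weight lies in the region $s_\perp\ge1/M$, $s\le M$. Take $l/w\ge M^2/\epsilon$. In that region $q_\perp\ge1/(Mw)$, $|q_z|\le\epsilon/(Mw)$ and $q\le M/w$. Therefore
\begin{equation}
K_Q({\bf k})\le\begin{cases}\cos^2\theta_k+C\epsilon,&k\ge M/(\epsilon w),\\ C\epsilon,&k\le\epsilon/(Mw).\end{cases}
\end{equation}

To handle the window of $k$ between these two cases, average over $J=\lceil1/\epsilon\rceil$ needles of widths $w_j=w_0(2M^2/\epsilon^2)^j$, $j=1,\dots,J$. Their windows are disjoint, so each ${\bf k}$ lies in at most one. With $k_0=\epsilon/(Mw_J)$,
\begin{equation}
\frac1J\sum_jK_{Q_j}({\bf k})\le\cos^2\theta_k\,1_{k>k_0}+C\epsilon .
\end{equation}
Thus the needles leave unused the part $\mathcal D_<$ of $\mathcal D$ that comes from $k\le k_0$.

In Eq.~\eqref{eq:local} we may let $\mu=\mu({\bf y}/L)$, where $\mu({\bf r})$ is continuous and equals $-\mu_*$ outside a bounded set. Collecting the estimates,
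\begin{align}
\langle T+W\rangle\ge{}&\frac1J\sum_j\int\left[\frac{\mu({\bf y}/L)}{|Q_j|}\Big\langle\sum_i\tau_i^2\Big\rangle-\Pi_{Q_j}\big(\mu({\bf y}/L)\big)\right]d^3y\nonumber\\
&+6\pi a_{dd}\langle\mathcal D_<[\nu]\rangle-\left[C(\sigma+\epsilon)+C_\tau\frac{\ln w_0}{w_0}\right]N .
\end{align}

Divide by $N$ and let $N\to\infty$. The term containing $\langle\sum_i\tau_i^2\rangle$ tends to $(\int\tau^2)\int\mu n$. By convexity, $\langle\mathcal D_<[\nu]\rangle\ge\mathcal D_<[\bar\nu]$. After rescaling, the cutoff $Lk_0$ tends to infinity and the Fourier transform of $\bar\nu(L{\bf r})$ converges pointwise to $\hat n$. Fatou's lemma then gives $\liminf\mathcal D_<[\bar\nu]/N\ge\mathcal D[n]$.

Next let $w_0$ and the aspect ratios tend to infinity, then let $\epsilon\to0$, and then $\sigma\to0$. We obtain
\begin{equation}
\liminf\frac{\langle T+W\rangle}N\ge\int\big[\mu n-\Pi(\mu)\big]d^3r+6\pi a_{dd}\mathcal D[n].
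\end{equation}
Because $\Pi$ is Lipschitz and $n$ is bounded, this extends by approximation in $L^1$ to bounded measurable $\mu$ that equal $-\mu_*$ outside a bounded set. The supremum over such $\mu$ can be taken pointwise, by monotone convergence, and it turns the integral into $\int e(n)$. Hence $\liminf U/N\ge\mathcal F[n]\ge u(p,\zeta)$, which completes the proof.

\end{document}
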